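\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[width=15cm,height=21cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\step}[2]{\medskip\noindent\emph{\textbf{Step #1.} #2}}

\title{A short proof of well-posedness for a nonlinear\\ parabolic forward-backward problem}
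\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dalibard, Marbach and Rax proved that the equation $uu_x-u_{yy}=f$ in a rectangle has a strong solution near the shear flow $u=y$ exactly when its (small) data lie on a manifold of codimension two. We give a short, self-contained proof of this theorem and of its linear counterpart.

We first prescribe $u_x$, rather than $u$, on the inflow boundary. This relaxed problem is solvable for all small data. The two orthogonality conditions then only express that the curve $\{u=0\}$ has the required endpoints, so the manifold is a regular level set of a $C^1$ map. We also prove the underlying linear maximal regularity result, due to Pagani, by an elementary weighted energy argument.
\end{abstract}

\section{Introduction}

This note concerns sign-changing solutions to the Burgers type equation
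\begin{equation}\label{eq:B}
 uu_x-u_{yy}=f \qquad\text{in } \Om:=(x_0,x_1)\times(-1,1)
\end{equation}
which are close to the shear flow $u=y$. The linearized operator is the stationary Kolmogorov operator $L:=y\p_x-\p_{yy}$.

\paragraph{Inflow boundaries.}
Information travels to the right where $u>0$ and to the left where $u<0$. Lateral data are therefore given on $\Sigma_i:=\{x_i\}\times J_i$, where $J_0:=(0,1)$ and $J_1:=(-1,0)$.

\paragraph{Orthogonality conditions.}
Smooth data generally produce singularities at the points $P_i:=(x_i,0)$. Dalibard, Marbach and Rax \cite{DMR} showed that two scalar conditions on the data are necessary and sufficient to exclude them. Our aim is to reach their result by a more direct route.

\subsection{Statement of the main results}

We use the spaces of \cite{DMR}. The data space $\cX$, with its product norm, consists of the triplets
\[
 \Xi=(f,\delta_0,\delta_1)\in H^1_xH^2_y\times H^5(J_0)\times H^5(J_1)
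\]
such that $f=0$ on $\Sigma_0\cup\Sigma_1$ and $\delta_i=\delta_i''=0$ at both ends of $J_i$. The solution space is
\[
 Q:=H^{5/3}_xL^2_y\cap H^1_xH^2_y .
\]

\subsubsection{Linear theory}

The first statement is \cite[Theorem 1]{DMR}.

\begin{thm}[Linear problem]\label{thm:lin}
There is a closed subspace $\cX^\perp$ of codimension $2$ in $\cX$ such that, for $\Xi\in\cX$, the problem
\begin{equation}\label{eq:lin}
 yu_x-u_{yy}=f,\qquad u|_{\Sigma_i}=\delta_i,\qquad u|_{y=\pm1}=0
\end{equation}
has a solution in $Q$ if and only if $\Xi\in\cX^\perp$. This solution is unique, and $\|u\|_Q\lesssim\|\Xi\|_{\cX}$.
\end{thm}

\subsubsection{The viscous Burgers system}

The main statement contains \cite[Theorem 3]{DMR} and its converse \cite[Proposition 1.1]{DMR}. The manifold, which is Lipschitz in \cite{DMR}, is moreover shown to be $C^1$.

\begin{thm}[Nonlinear problem]\label{thm:main}
There are $\eta,\rho>0$ and a $C^1$ submanifold $\cM$ of codimension $2$ of the ball $\{\|\Xi\|_\cX<\eta\}$ such that, for $\Xi$ in this ball, the problem
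\begin{equation}\label{eq:main}
 uu_x-u_{yy}=f,\qquad u|_{\Sigma_i}=y+\delta_i,\qquad u|_{y=\pm1}=\pm1
\end{equation}
has a solution $u\in Q$ with $\|u-y\|_Q<\rho$ if and only if $\Xi\in\cM$. There is only one such solution, and
\[
 \|u-y\|_Q\lesssim\|\Xi\|_\cX .
\]
The manifold $\cM$ contains $0$, is a Lipschitz graph over a neighborhood of $0$ in $\cX^\perp$, and is tangent to $\cX^\perp$ at $0$.
\end{thm}

These two results are also presented in \cite{DMR2}. The memoir \cite{DMR} further describes the singular profiles and treats a kinetic model and the Prandtl system. We do not address these topics.

\subsection{Comments and previous results}

\paragraph{On the linear problem.}
Weak solutions to \eqref{eq:lin} were constructed by duality by Fichera \cite{Fi}, and their uniqueness is due to Baouendi and Grisvard \cite{BG}. Pagani \cite{Pa1,Pa2} proved that $yu_x$ and $u_{yy}$ belong to $L^2$, through representation formulas obtained by the Mellin transform and the Wiener--Hopf method. His theorem is the main analytic input of \cite{DMR}, where it is quoted. We prove the case we need, by running Fichera's argument with a weight which is singular at $P_0$ and $P_1$. Uniqueness of weak solutions is never used.

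Weights of this kind are classical for corner problems \cite{Ko}. For the Kolmogorov operator, self-similar supersolutions serve as barriers in \cite{HJV}. Henderson, Lucertini and Wang \cite{HLW} use a solution of the adjoint equation as an $L^1$ weight and, as we do, treat the outgoing region separately. The gain of $2/3$ of a derivative in Lemma~\ref{lem:strip} is classical (see e.g.\ \cite{Bo}), as are the multipliers in its proof.

\paragraph{On orthogonality conditions.}
Following Goldstein and Mazumdar \cite{GM}, the authors of \cite{DMR} solve the equation satisfied by $u_x$, then integrate in $x$ on each side of $\{y=0\}$. This creates two jumps, which they compute with dual profiles solving transmission problems. We also solve for $u_x$, but we recover $u$ from $u_{yy}=yu_x-f$ by integrating in $y$. No jump appears, and no dual profile is needed. Higher order conditions are studied by Iyer and Masmoudi \cite{IM2}. In their work on the Prandtl system \cite{IM1,IM2}, they prescribe the vorticity and leave an endpoint of $\{u=0\}$ free, which is close in spirit to our relaxed problem.

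\paragraph{On the nonlinear problem.}
We keep from \cite{DMR} the essential idea of taking $z=u(x,y)$ as vertical variable before applying an implicit function theorem. This change of variables is credited there to Otto, Brenier and a referee. Here, however, the linearized problem is invertible. Hence the usual implicit function theorem suffices, no correctors are added to the data, and there is no need to estimate the inverse functions of $y+\delta_i$. The return to the original variables uses only the first order chain rule of Lemma~\ref{lem:comp}.

\subsection{Scheme of proof and plan of the paper}

On $\Sigma_i$, a solution to \eqref{eq:main} satisfies $u_x=\Delta_i$, where $\Delta_i:=\delta_i''/(y+\delta_i)$. Conversely, if $u_x=\Delta_i$ on $\Sigma_i$, then $u(x_i,\cdot)$ and $y+\delta_i$ both solve the linear equation $U''=\Delta_iU$. Since they agree at $y=(-1)^i$, they coincide as soon as $u(P_i)=0$. We therefore impose $u_x=\Delta_i$, let the endpoints of $\{u=0\}$ move, and define $\cM$ as the set of data for which they are $P_0$ and $P_1$.

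Section~\ref{sec:lin} proves Theorem~\ref{thm:lin} and Section~\ref{sec:nonlin} proves Theorem~\ref{thm:main}. Two lemmas on changes of variables, stated just below, are proved in Appendix~\ref{sec:app}.

\subsection{Functional spaces}

We write $J:=(-1,1)$, $L^*:=-y\p_x-\p_{yy}$, and $\|\cdot\|$ for $L^2$ norms. Implicit constants depend only on $\Om$. The symmetry $(x,y)\mapsto(x_0+x_1-x,-y)$ preserves $L$ and $L^*$ and exchanges $\Sigma_0$ and $\Sigma_1$.

\subsubsection{Pagani's space}

We set
\[
 Z:=\{w\in L^2_x(H^2\cap H^1_0)_y;\ yw_x\in L^2\},\qquad \|w\|_Z:=\|yw_x\|+\|w_{yy}\|.
\]
If $w\in Z$, then $yw\in H^1_xL^2_y$, which defines $w(x_i,y)$ for a.e.\ $y$. Lateral data will be taken in
\[
 T_i:=\{b\in H^1(J_i);\ b((-1)^i)=0\}.
\]

\subsubsection{Products and changes of variables}

Let
\[
 \cA:=H^1_xH^1_y,\qquad \cB:=H^1_xL^2_y\cap L^4_xH^1_y,\qquad \cC:=H^{2/3}_xL^2_y\cap L^2_xH^1_y .
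\]
The space $\cA$ is a Banach algebra, embedded in $C(\overline\Om)$ and in $\cB$. It acts boundedly by multiplication on $L^2$, $H^1_xL^2_y$ and $L^p_xH^1_y$, hence on $\cB$ and, by interpolation, on $\cC$. For $v\in Q$, one has $v_x\in C^0_xL^2_y\cap L^2_xH^2_y$. Since $\|h\|_{H^1(J)}^2\lesssim\|h\|_{L^2(J)}\|h\|_{H^2(J)}$, we get
\begin{equation}\label{eq:Q}
 \|v_y\|_\cA+\|v_x\|_\cC+\|v_x\|_{L^4_xH^1_y}\lesssim\|v\|_Q .
\end{equation}
We call $\varphi\in H^1(\Om)\cap C(\overline\Om)$ \emph{admissible} when
\[
 \varphi(x,\pm1)=\pm1,\qquad \tfrac12\le\varphi_y\le2,\qquad \|\varphi_x\|_{L^4_xL^\infty_y}\le1,
\]
and we then write $(h\circ\varphi)(x,y):=h(x,\varphi(x,y))$. By \eqref{eq:Q}, the last two conditions hold if $\|\varphi-y\|_Q$ is small.

\begin{lem}[Composition]\label{lem:comp}
The map $h\mapsto h\circ\varphi$ is bounded on $\cB$ and on $\cC$, uniformly over admissible $\varphi$.
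\end{lem}

\begin{lem}[Inversion]\label{lem:inv}
Assume that $\varphi(x,\pm1)=\pm1$ and that $N:=\|\varphi-y\|_Q+\|\varphi_{yy}\|_{L^4_xH^1_y}$ is small enough. Then $\psi(x,\cdot):=\varphi(x,\cdot)^{-1}$ satisfies $\|\psi-y\|_Q\lesssim N$ and
\begin{equation}\label{eq:inv}
 \psi_y=\frac1{\varphi_y}\circ\psi,\qquad
 \psi_x=-\frac{\varphi_x}{\varphi_y}\circ\psi,\qquad
 \psi_{yy}=-\frac{\varphi_{yy}}{\varphi_y^3}\circ\psi .
\end{equation}
\end{lem}

\section{The case of the linear shear flow}\label{sec:lin}

As in \cite{DMR}, we use the self-similar coordinates
\[
 r_i:=\big(|x-x_i|^{2/3}+y^2\big)^{1/2},\qquad t_i:=(-1)^iy\,|x-x_i|^{-1/3},
\]
and we set $r:=\min(r_0,r_1)$.

\subsection{Weak solutions with weighted estimates}

\begin{lem}[The weight]\label{lem:weight}
There is $\phi\in C^\infty((0,\infty)\times\R)$ such that, with $R^2:=x^{2/3}+y^2$,
\[
 R^{-2}\lesssim\phi\lesssim R^{-2}\qquad\text{and}\qquad L^*\phi\ge R^{-4}.
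\]
\end{lem}

\begin{proof}
Let $t:=yx^{-1/3}$ and $\phi:=x^{-2/3}\Phi(t)$, where
\[
 \Phi(t):=e^{t^3/9}\int_t^\infty e^{-s^3/9}\,(2+\arctan s)\dd s>0 .
\]
Then $\frac13t^2\Phi-\Phi'=2+\arctan t$, so
\[
 L^*\phi=x^{-4/3}\Big(\frac{t^2}3\Phi-\Phi'\Big)'=\frac{x^{-4/3}}{1+t^2}=x^{-2/3}R^{-2}\ge R^{-4}.
\]
L'H\^opital's rule, applied to the quotient of the integral by $t^{-2}e^{-t^3/9}$, gives $t^2\Phi(t)\to3(2\pm\frac\pi2)>0$ as $t\to\pm\infty$. Thus $R^2\phi=(1+t^2)\Phi$ lies between two positive constants.
\end{proof}

Let $V$ be the Hilbert space of those $w\in L^2_x(H^1_0)_y$ for which
\[
 \|w\|_V^2:=\|w_y/r\|^2+\|w/r^2\|^2<\infty,
\]
and let $\cD$ be the space of functions in $C^\infty(\overline\Om)$ which vanish near $\p\Om\setminus(\Sigma_0\cup\Sigma_1)$. In particular, they vanish near $P_0$ and $P_1$.

\begin{lem}\label{lem:weak}
For $g\in L^2(\Om)$, there is $w\in V$ such that $\|w\|_V\lesssim\|g\|$ and
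\begin{equation}\label{eq:weak}
 \int_\Om w\,L^*\varphi=\int_\Om g\varphi\qquad\text{for all }\varphi\in\cD .
\end{equation}
\end{lem}

\begin{proof}
Given $\varphi\in\cD$, choose $\eps>0$ such that $r^3\ge\eps$ on its support, and set
\[
 \omega(x,y):=\phi(x-x_0+\eps,y)+\phi(x_1-x+\eps,-y).
\]
This function is smooth and positive on $\overline\Om$. On the support of $\varphi$, it satisfies $r^{-2}\lesssim\omega\lesssim r^{-2}$ and $L^*\omega\gtrsim r^{-4}$, with constants independent of $\varphi$. For $h:=\varphi/\omega\in\cD$, integration by parts gives
\[
 \int_\Om h\,L^*\varphi=\int_\Om\omega h_y^2+\frac12\int_\Om h^2L^*\omega+\frac12\int_{\Sigma_0\cup\Sigma_1}|y|\,\omega h^2
 \gtrsim\|h\|_V^2\gtrsim\|h\|_V\|\varphi\| .
\]
Hence $\|\varphi\|\lesssim\|L^*\varphi\|_{V'}$. The linear form $L^*\varphi\mapsto\int g\varphi$ is therefore well defined on $L^*\cD\subset V'$, with norm $\lesssim\|g\|$. By the Hahn--Banach theorem, it is represented by some $w\in V''=V$.
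\end{proof}

\subsection{Strong solutions with maximal regularity}

We start with the case without lateral boundaries. Let $S:=\R\times J$.

\begin{lem}\label{lem:strip}
If $w\in L^2(\R;H^1_0(J))$ and $Lw\in L^2(S)$, then $\|yw_x\|+\||D_x|^{2/3}w\|\le8\|Lw\|$.
\end{lem}

\begin{proof}
Take the Fourier transform in $x$. For a.e.\ $\xi$, the function $\psi:=\widehat w(\xi,\cdot)\in H^1_0(J)$ solves $i\xi y\psi-\psi''=h$, where $h:=\widehat{Lw}(\xi,\cdot)\in L^2(J)$. Put
\[
 a:=|\xi|^{2/3}\|\psi\|,\qquad b:=|\xi|^{1/3}\|\psi'\|,\qquad c:=|\xi|\,\|y\psi\|,\qquad H:=\|h\| .
\]
Multiply the equation by $\bar\psi$ and take the real part of the integral, then by $y\bar\psi$ and take the imaginary part. Together with $\|\psi\|^2=-2\operatorname{Re}\int y\psi'\bar\psi$, this gives
\[
 b^2\le Ha,\qquad c^2\le Hc+ab,\qquad a^2\le2bc .
\]
With $m:=\max(a,c,H)$, we get $b\le(Hm)^{1/2}$, then $m^2\le2H^{1/2}m^{3/2}$, that is, $m\le4H$. Plancherel's theorem concludes the proof.
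\end{proof}

Any $w\in Z$ extends to $S$ by even reflection across $x=x_0$ and $x=x_1$ and a cut-off in $x$. The lemma thus also yields
\begin{equation}\label{eq:embed}
 Z\hookrightarrow H^{2/3}_xL^2_y .
\end{equation}

\begin{prop}[Pagani]\label{prop:pagani}
For $g\in L^2(\Om)$ and $b_i\in T_i$, there is a unique $w\in Z$ such that $Lw=g$ and $w|_{\Sigma_i}=b_i$. Moreover, $\|w\|_Z\lesssim\|g\|+\|b_0\|_{H^1}+\|b_1\|_{H^1}$.
\end{prop}

\begin{proof}
If the data vanish, Fubini's theorem gives
\[
 0=\int_\Om wLw=\|w_y\|^2+\frac12\int_{J_1}|y|\,w(x_0,y)^2\dd y+\frac12\int_{J_0}|y|\,w(x_1,y)^2\dd y,
\]
whence uniqueness. For existence, we may assume that $b_0=b_1=0$. Indeed, the even extension of $b_i$ is in $H^1_0(J)$, so its Dirichlet heat flow $e^{|x-x_i|\p_{yy}}b_i$ belongs to $H^1_xL^2_y\cap Z$; we cut it off near $x=x_i$ and subtract it. Let then $w$ be given by Lemma~\ref{lem:weak}. Since $w_{yy}=yw_x-g$, it suffices to bound $yw_x$ and to check the traces.

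\step{1}{Splitting the solution.}
Fix $K$ with $K^3(x_1-x_0)>1$, and a smooth function $\chi$ equal to $1$ on $(-\infty,-2K]$ and to $0$ on $[-K,\infty)$. Let $\chi^i:=\chi(t_i)$ for $i=0,1$, and $\chi^*:=1-\chi^0-\chi^1$. These three functions are smooth on $\overline\Om\setminus\{P_0,P_1\}$ and, by homogeneity, $|\chi^j_y|\lesssim r^{-1}$ and $|L\chi^j|\lesssim r^{-2}$. Hence, for $j\in\{0,1,*\}$, the function $w^j:=\chi^jw$ satisfies in $\Om$
\[
 Lw^j=g^j:=\chi^jg+wL\chi^j-2\chi^j_yw_y,\qquad \|w^j\|_V+\|g^j\|\lesssim\|g\| .
\]

\step{2}{The central part.}
Extend $w^*$ and $g^*$ by zero to $S$. Let $\varphi\in C_c^\infty(S)$ vanish near $P_0$ and $P_1$. Since $\chi^*$ vanishes near the outflow segments $\{x_0\}\times J_1$ and $\{x_1\}\times J_0$, we have $\chi^*\varphi\in\cD$, and \eqref{eq:weak} gives
\begin{equation}\label{eq:central}
 \int_Sw^*L^*\varphi=\int_Sg^*\varphi .
\end{equation}
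For a general $\varphi\in C^\infty_c(S)$, apply this to $(1-\theta_\eps)\varphi$, where $\theta_\eps:=\sum_i\theta((x-x_i)/\eps^3,y/\eps)$ and $\theta\in C_c^\infty(\R^2)$ equals $1$ near $0$. The function $L^*(\theta_\eps\varphi)$ is $O(\eps^{-2})$ and its support has measure $O(\eps^4)$, so it tends weakly to $0$ in $L^2$. Thus \eqref{eq:central} still holds, and $Lw^*=g^*$ in $S$.

By Lemma~\ref{lem:strip}, $\|yw^*_x\|_{L^2(S)}\lesssim\|g\|$. As $yw^*\in H^1(\R;L^2(J))$ vanishes outside $\Om$, its traces at $x_0$ and $x_1$ are zero. Since $w=w^*$ near $\Sigma_i$, we obtain $w|_{\Sigma_i}=0$.

\step{3}{The outflow parts.}
By symmetry, we only treat $w^0$. It is supported in $\{y\le-K(x-x_0)^{1/3}\}$, where $r\lesssim|y|$. Hence $\|w^0_y/y\|\lesssim\|g\|$. Both $w^0$ and $g^0$ vanish near $x=x_1$, and we extend them by zero for $x>x_1$. Let $W$ and $G$ be their averages over $(x,x+\eps)$. Then $W\in H^1((x_0,\infty);H^1_0(J))$ and $LW=G$. We multiply this equation by $yW_x$ and integrate. Since $W=0$ for $y>0$,
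\[
 \|yW_x\|^2+\frac12\int_{-1}^0|y|\,W_y(x_0,y)^2\dd y=\int\Big(G-\frac{W_y}{y}\Big)\,yW_x .
\]
Therefore $\|yW_x\|\le\|g^0\|+\|w^0_y/y\|\lesssim\|g\|$, and we let $\eps\to0$.
\end{proof}

\subsection{Orthogonality conditions as two point values}

Define the Banach spaces, with their natural norms,
\[
 \cZ:=\{v\in Z;\ v_x\in Z,\ v_x|_{\Sigma_i}\in T_i\},\qquad \cH:=H^1_xL^2_y\times T_0\times T_1 .
\]
By \eqref{eq:embed}, $\cZ\hookrightarrow Q$. When $v_x$ is prescribed on the inflow boundary, nothing obstructs regularity.

\begin{prop}\label{prop:iso}
The map $\cL v:=(Lv,\,v_x|_{\Sigma_0},\,v_x|_{\Sigma_1})$ is an isomorphism from $\cZ$ onto $\cH$.
\end{prop}

\begin{proof}
It is bounded. If $\cL v=0$, then $v_x=0$ by Proposition~\ref{prop:pagani}, so $v_{yy}=0$ and $v=0$. Given $(g,b_0,b_1)\in\cH$, let $w\in Z$ solve $Lw=g_x$ with $w|_{\Sigma_i}=b_i$. Since $yw-g\in H^1_xL^2_y$, the relations
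\[
 v_{yy}=yw-g,\qquad v|_{y=\pm1}=0
\]
define $v\in H^1_x(H^2\cap H^1_0)_y$. Then $v_{xyy}=yw_x-g_x=w_{yy}$, so $v_x=w$. Hence $v\in\cZ$ and $\cL v=(g,b_0,b_1)$.
\end{proof}

We will use the fact that, if $h\in H^3(J_i)$ and $h(0)=0$, then $h/y=\int_0^1h'(sy)\dd s$, so that
\begin{equation}\label{eq:hardy}
 \|h/y\|_{H^2}\lesssim\|h\|_{H^3}
\end{equation}
by Minkowski's inequality. In particular, we can define bounded linear maps on $\cX$ by
\begin{equation}\label{eq:ell}
 v[\Xi]:=\cL^{-1}\big(f,\ \delta_0''/y,\ \delta_1''/y\big),\qquad
 \ell(\Xi):=\big(v[\Xi](P_0),\ v[\Xi](P_1)\big)\in\R^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Set $\cX^\perp:=\ker\ell$, and let $v=v[\Xi]$. On $\Sigma_i$, the equation reads $v_{yy}=yv_x=\delta_i''$, so
\[
 v|_{\Sigma_i}=\delta_i+v(P_i)\,(1-|y|).
\]
Thus $v$ solves \eqref{eq:lin} when $\ell(\Xi)=0$, and $\|v\|_Q\lesssim\|\Xi\|_\cX$. Conversely, let $u\in Q$ solve \eqref{eq:lin}. Then $yu_x=u_{yy}+f$ belongs to $H^1_xL^2_y$ and equals $\delta_i''$ on $\Sigma_i$. Hence $u\in\cZ$, $u=v[\Xi]$, and $\ell(\Xi)=(\delta_0(0),\delta_1(0))=0$.

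It remains to see that $\ell$ is onto. Given $c\in\R^2$, take any $v\in C^\infty(\overline\Om)$ which vanishes at $y=\pm1$, is independent of $x$ near $x=x_0$ and near $x=x_1$, and equals $c_i(1-|y|)$ on $\Sigma_i$. Then $\Xi:=(Lv,0,0)$ belongs to $\cX$ and $v[\Xi]=v$, so $\ell(\Xi)=c$.
\end{proof}

\section{The viscous Burgers equation}\label{sec:nonlin}

\subsection{Change of variables and relaxed problem}

Following \cite{DMR}, we look for the function $Y(x,z)$ such that $u(x,Y(x,z))=z$. We keep the same notation for spaces and operators in the variable $z$. By \eqref{eq:inv}, equation \eqref{eq:B} becomes
\begin{equation}\label{eq:Y}
 zY_x-\frac{Y_{zz}}{Y_z^2}+Y_z\,(f\circ Y)=0 .
\end{equation}
For small $\Xi$, by \eqref{eq:hardy}, the function
\[
 \Delta_i=\frac{\delta_i''}{y+\delta_i}=\frac{\delta_i''/y}{1+\delta_i/y}\in H^2(J_i)
\]
depends smoothly on $\Xi$, and it vanishes at $y=(-1)^i$. We extend it to $H^2(J)$ by a fixed bounded linear operator. The condition $u_x=\Delta_i$ then takes the form
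\begin{equation}\label{eq:YBC}
 Y_x+Y_z\,\Delta_i(Y)=0\qquad\text{on }\Sigma_i .
\end{equation}
The relaxed problem consists of \eqref{eq:Y}, \eqref{eq:YBC} and $Y|_{z=\pm1}=\pm1$. The heights $Y(P_i)$ of the endpoints of $\{u=0\}$ are left free.

\subsection{Well-posedness in the new variables}

\begin{prop}\label{prop:relaxed}
There is an open ball $\cU$ centered at $z$ in the affine space $z+\cZ$ such that, for every small $\Xi\in\cX$, problem \eqref{eq:Y}--\eqref{eq:YBC} has a unique solution $Y[\Xi]$ in $\cU$. The map $\Xi\mapsto Y[\Xi]$ is $C^1$, with $Y[0]=z$, and its differential at $0$ is $\Xi\mapsto-v[\Xi]$.
\end{prop}

\begin{proof}
Take $\cU$ so small that its elements are admissible, and let $F(\Xi,Y)$ be the triplet formed by the left-hand sides of \eqref{eq:Y} and \eqref{eq:YBC}. We claim that $F$ is $C^1$ with values in $\cH$. Its last two components vanish at $z=(-1)^i$, as required. The maps $Y\mapsto Y_z^{\pm1}$ are smooth with values in $\cA$, so only the compositions need attention.

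The map $(h,Y)\mapsto h\circ Y$ is continuous from $\cA\times\cU$ to $H^1_xL^2_z$. Indeed, it is linear in $h$, uniformly bounded by Lemma~\ref{lem:comp}, and continuous in $Y$ for $h$ in the dense subspace $C^\infty(\overline\Om)$. Now $f_y\in\cA$, and
\[
 f\circ(Y+k)-f\circ Y=k\int_0^1f_y\circ(Y+sk)\dd s .
\]
This identity shows that $f\circ Y$ has the partial differential $k\mapsto k\,(f_y\circ Y)$ with respect to $Y$, which is continuous in $(f,Y)$. It also shows that the operator $f\mapsto f\circ Y$, from $H^1_xH^2_y$ to $H^1_xL^2_z$, is Lipschitz in $Y$. So $(f,Y)\mapsto f\circ Y$ is $C^1$. The same argument, with $H^1(J)$ in place of both $\cA$ and $H^1_xL^2_z$, shows that $(\Delta,Y)\mapsto\Delta(Y(x_i,\cdot))$ is $C^1$ from $H^2(J)\times\cU$ to $H^1(J)$. This proves the claim.

Finally, $F(0,z)=0$ and
\[
 DF(0,z)(\Xi,k)=\cL k+\big(f,\ \delta_0''/z,\ \delta_1''/z\big).
\]
By Proposition~\ref{prop:iso}, the implicit function theorem applies and gives the result, after shrinking $\cU$.
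\end{proof}

\subsection{Reverse change of variables}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose $\rho$ small, and then $\eta$ small compared with $\rho$.

\step{1}{The manifold.}
Set
\[
 \cM:=\big\{\Xi\in\cX;\ \|\Xi\|_\cX<\eta,\ \ Y[\Xi](P_0)=Y[\Xi](P_1)=0\big\}.
\]
This is the zero set of a $C^1$ map into $\R^2$ which vanishes at $0$. Its differential there is $-\ell$, which is onto and has kernel $\cX^\perp$. Hence $\cM$ is the graph of a $C^1$ and Lipschitz map $\mu$, from a neighborhood of $0$ in $\cX^\perp$ to a complementary plane, with $\mu(0)=0$ and $D\mu(0)=0$.

\step{2}{Equivalence of the boundary conditions.}
Let $u,Y\in Q$ be admissible and inverse to each other. Assume that \eqref{eq:Y} holds and that $Y(P_i)=0$, or equivalently $u(P_i)=0$. Then $Y(x_i,\cdot)$ maps $J_i$ onto itself, so $f\circ Y=0$ on $\Sigma_i$. Each term of \eqref{eq:Y} is continuous in $x$ with values in $L^2(J)$. Taking $x=x_i$ and using $u_{yy}\circ Y=-Y_{zz}/Y_z^3$, we find
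\[
 z\big(Y_x+Y_z\Delta_i(Y)\big)=-Y_z\,\big(u_{yy}-\Delta_iu\big)\circ Y\qquad\text{on }\Sigma_i .
\]
So \eqref{eq:YBC} holds if and only if $u(x_i,\cdot)$ solves $U''=\Delta_iU$ on $J_i$. The solutions of this equation which vanish at $0$ are the multiples of $y+\delta_i$. Since both $u(x_i,\cdot)$ and $y+\delta_i$ equal $(-1)^i$ at $y=(-1)^i$, condition \eqref{eq:YBC} is equivalent to $u|_{\Sigma_i}=y+\delta_i$.

\step{3}{Existence.}
Let $\Xi\in\cM$ and $Y=Y[\Xi]$. Then $\|Y-z\|_Q\lesssim\|Y-z\|_\cZ\lesssim\|\Xi\|_\cX$. By \eqref{eq:Q} and Lemma~\ref{lem:comp},
\[
 \|Y_{zz}\|_{L^4_xH^1_z}=\big\|Y_z^2\big(zY_x+Y_z\,(f\circ Y)\big)\big\|_{L^4_xH^1_z}\lesssim\|\Xi\|_\cX .
\]
By Lemma~\ref{lem:inv}, the inverse $u$ of $Y$ solves \eqref{eq:B} and satisfies $\|u-y\|_Q\lesssim\|\Xi\|_\cX$. In particular, $\|u-y\|_Q<\rho$. By Step 2, $u$ solves \eqref{eq:main}.

\step{4}{Necessity and uniqueness.}
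Let $\|\Xi\|_\cX<\eta$, and let $u$ solve \eqref{eq:main} with $\|u-y\|_Q<\rho$. By \eqref{eq:Q}, $u_{yy}=uu_x-f$ is $O(\rho)$ in $L^4_xH^1_y$. By Lemma~\ref{lem:inv}, the inverse $Y$ of $u$ solves \eqref{eq:Y} and $\|Y-z\|_Q\lesssim\rho$. Since $u(P_i)=0$, Step 2 gives \eqref{eq:YBC}.

Now \eqref{eq:Y} and Lemma~\ref{lem:comp} show that $zY_x$ is $O(\rho)$ in $H^1_xL^2_z$, and \eqref{eq:YBC} shows that $Y_x|_{\Sigma_i}$ is $O(\rho)$ in $T_i$. Thus $\|Y-z\|_\cZ\lesssim\rho$, so $Y\in\cU$. By Proposition~\ref{prop:relaxed}, $Y=Y[\Xi]$. This determines $u$, and $Y(P_i)=0$ shows that $\Xi\in\cM$.
\end{proof}

\appendix

\section{Proofs of functional analysis results}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
For fixed $x$, composition with $\varphi(x,\cdot)$ is uniformly bounded on $L^2(J)$ and on $H^1(J)$. So only the regularity in $x$ is at stake. For smooth $h$, one has $(h\circ\varphi)_x=h_x\circ\varphi+(h_y\circ\varphi)\varphi_x$, whence
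\[
 \|(h\circ\varphi)_x\|\lesssim\|h_x\|+\|h_y\|_{L^4_xL^2_y}\|\varphi_x\|_{L^4_xL^\infty_y}\lesssim\|h\|_\cB .
\]
Smooth functions are dense in $\cB$, by reflection and mollification. This proves the first claim.

For the second one, H\"older's inequality gives $\|\varphi(x)-\varphi(x')\|_{L^\infty(J)}\le|x-x'|^{3/4}$. We integrate $h_y(x,\cdot)$ along the convex combinations of $\varphi(x)$ and $\varphi(x')$, whose slopes are at least $1/2$, and obtain
\[
 \|(h\circ\varphi)(x)-(h\circ\varphi)(x')\|_{L^2(J)}\lesssim\|h(x)-h(x')\|_{L^2(J)}+|x-x'|^{3/4}\|h_y(x)\|_{L^2(J)} .
\]
The squared $H^{2/3}_xL^2_y$ seminorm of $h\circ\varphi$ is the integral of the square of the left-hand side against $|x-x'|^{-7/3}\dd x\dd x'$. Since $\frac32-\frac73>-1$, it is $\lesssim\|h\|_\cC^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
For small $N$, the function $\varphi$ is admissible and $1/\varphi_y$ is bounded in $\cA$. The map $x\mapsto\varphi(x)$ is absolutely continuous and a.e.\ differentiable with values in $H^2(J)\subset C^1(\overline J)$, and
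\[
 |\psi(x,y)-\psi(x',y)|\le2\|\varphi(x)-\varphi(x')\|_{L^\infty(J)} .
\]
So $\psi$ is absolutely continuous in $x$, and implicit differentiation gives \eqref{eq:inv}. By \eqref{eq:Q}, we have $\|\psi_x\|_{L^4_xL^\infty_y}\lesssim N$, so $\psi$ is admissible. Moreover,
\[
 \|\varphi_x/\varphi_y\|_\cC+\|\varphi_{yy}/\varphi_y^3\|_\cB\lesssim N .
\]
Lemma~\ref{lem:comp} and \eqref{eq:inv} then give $\|\psi_x\|_{H^{2/3}_xL^2_y}+\|\psi_{yy}\|_{H^1_xL^2_y}\lesssim N$. Since $\psi-y$ vanishes at $y=\pm1$, this yields $\|\psi-y\|_Q\lesssim N$.
\end{proof}

\end{document}
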